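\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\lk}{\operatorname{lk}}

\title{Slitting immersed surfaces and the Arf invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kirby and Melvin expressed the Arf and Brown invariants of a proper link
through the double curves and triple points of an immersed spanning surface.
A short proof of their formula is given, using one local modification of the
surface and one Gauss sum.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

The Brown invariant of a proper link $L\subset S^3$, an unoriented version of
its Arf invariant, satisfies the formula of Kirby and Melvin
\cite[Theorem 4.1]{km}
$$\beta(L)=\beta_f-\phi_f+3\delta_f+4\tau_f \pmod 8.$$
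Here $f$ is an immersed surface spanning $L$ whose singularities avoid the
boundary, $\beta_f$ is the Brown invariant of its quadratic form, $\phi_f$ is
a framing correction, $\delta_f$ counts quarter twists along the double
curves, and $\tau_f$ counts triple points. A special case is the local formula
for the Arf invariant that they used to show that the quantum invariant
$\tau_4$ is NP--hard to compute.

Their proof, the only one we know of, removes the singularities one at a time
by four different operations. A triple point is traded for a copy of the
Borromean rings. A double curve with $n$ quarter twists is smoothed with a
saddle if $n$ is odd, smoothed without one if $n\equiv2 \pmod 4$, and traded
for a twisted Bing double if $n\equiv0\pmod 4$. Each operation needs its own
analysis, and the Brown invariants of the new links have to be computed
separately.

In this note all the singularities are treated together. We slit the surface
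along its double curves, changing sheets now and then, and attach two twisted
bands at each change. The result is an embedded surface bounded by $L$ and an
unlink. Its Gauss sum differs from that of $f$ by the contribution of a
\emph{single cycle}, which follows the double curves and crosses itself once
for each triple point. Counting the twists along this cycle gives the formula.
There are no cases and no induction, and the only auxiliary link is the unlink.

Several ingredients are borrowed. Removing discs in order to destroy
singularities is the idea behind the Borromean and Bing cuts of \cite{km}; see
also \cite{moussard}, where an Arf invariant is computed by counting Borromean
triple points. Our slits imitate the broken surface diagrams of knotted
surfaces \cite{cs}, and changes of sheet are needed because an immersed surface
may have no such diagram \cite{giller}. The pair of bands is the usual smoothing
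of a clasp (see for example \cite{cimasoni}), and the cancellation in the Gauss
sum is the standard averaging over an isotropic subspace (compare
\cite[Appendix 4]{mh}).

Section 1 recalls the definitions, together with the two standard facts that
make them meaningful. Nothing else is quoted in the proof, which is in
section 2. The local formula is recovered in section 3.

\section{The Brown invariant}

Surfaces are compact, but need not be connected or orientable. Homology has
$\Z_2$ coefficients, and right-handed twists count positively.

\subsection{Immersions}

Let $B$ be a union of annuli and M\"obius strips immersed in $S^3$. Its number
of half twists $h(B)\in\Z_4$ is the linking number of its core with its
compatibly oriented boundary, after a perturbation to an embedding. This
number is a regular homotopy invariant, adds over components, and is even for
annuli. A curl in a band lying flat in a diagram counts as two half twists.

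Given an immersion $f\colon F\looparrowright S^3$, represent $u\in H_1(F)$ by a
generic system of closed curves in $F$, with $d$ double points and band
neighborhood $B$, and put
$$e(u)=h(f(B))+2d\ \in\ \Z_4 .$$
The first standard fact is that $e(u)$ depends only on $u$, and that
$$e(u+v)=e(u)+e(v)+2\,u\cdot v$$
(see \cite{pinkall} or \cite[section 4.1]{km}). If the \emph{Gauss sum}
$$\gamma_f=\sum_{u\in H_1(F)} i^{\,e(u)}$$
is nonzero, then it is a positive multiple of $\exp(\pi i\beta_f/4)$, where
$\beta_f\in\Z_8$ is the \emph{Brown invariant} \cite{brown} of $f$. When $f$
embeds $\partial F$, let $\phi_f$ be half the sum of the framings that it
induces on the boundary components. For an embedded surface $E$ we write
$\gamma(E)$, $\beta(E)$ and $\phi(E)$.

\subsection{Links}

A link $L$ is \emph{proper} if every component has even linking number with
the rest of the link. The second standard fact, due to Gilmer
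(\cite{gilmer1}; see \cite[section 2]{gilmer2}), is that if $E$ is an
\emph{embedded} surface bounded by a proper link $L$, then $\gamma(E)\ne0$ and
\begin{equation}\label{def}
\beta(E)-\phi(E)=4\alpha(L)+\lk(L) \pmod 8
\end{equation}
for any orientation of $L$. Here $\alpha(L)\in\Z_2$ is the Arf invariant and
$\lk(L)$ is the sum of the pairwise linking numbers. The common value of the two
sides is by definition the \emph{Brown invariant} $\beta(L)$. Adding a split
unknot to $L$ does not change it, as one sees by adding a disc to $E$.

\section{The formula}

Call $f\colon F\looparrowright S^3$ \emph{regular} if it has only transverse
double curves and isolated triple points, none of which meet $f(\partial F)$.
Let $\tau_f$ be the number of triple points. We regard the double curves as
immersed circles, passing straight through the triple points. Along them the
two sheets form a bundle whose fiber $\times$ has four \emph{arms}. Let
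$\delta_f\in\Z_8$ be its total number of quarter twists, that is, the linking
number of its core with its compatibly oriented boundary, after a perturbation
to an embedding.

\begin{theorem}[Kirby--Melvin]\label{main}
If a regular immersion $f\colon F\looparrowright S^3$ has a proper link $L$ as
its boundary, then
$$\beta(L)=\beta_f-\phi_f+3\delta_f+4\tau_f \pmod 8 .$$
Equivalently, for any orientation of $L$,
$$\alpha(L)=\tfrac14\bigl(\beta_f-\phi_f-\lk(L)+3\delta_f+4\tau_f\bigr)\pmod 2 .$$
\end{theorem}

\begin{proof}
Choose an arm at each point of the double curves, continuously except at
finitely many \emph{switches}, where the choice jumps by a left-handed quarter
turn. Successive switches run through all four arms, so we may prescribe the
choice near the triple points. Arrange that at each triple point two of the
three chosen arms lie in the same sheet. By inserting switches four at a time,
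arrange also that they cut the double curves into embedded \emph{segments},
and that the segments through triple points are short. Let $r$ be the number
of switches.

\medskip\noindent\textbf{The slits.}\quad
Lift each segment to $F$, using the sheet of its chosen arm. The lifts are
disjoint arcs, except that one pair crosses for each triple point. Thicken them
to disjoint thin discs, the \emph{slits}. Each slit is a strip or a cross, with
tips reaching just past the switches. Let $N$ be $F$ with the interiors of the
slits removed. Every double point has lost a preimage and every triple point
has lost two, so $f$ embeds $N$, and we identify $N$ with its image. The map
$H_1(N)\to H_1(F)$ is onto and preserves $e$, so $\gamma(N)$ is a positive
multiple of $\gamma_f$.

If all the tips are pulled back to stop just short of the switches, the slits
map to embedded discs missing $L$. These are disjoint, except that at each
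triple point a strip passes through the interior of a cross. Let $U$ be the
link formed by their boundaries. Each strip misses the other components of
$L\cup U$, and so is bounded by a split unknot. Once these unknots are
discarded, the same is true of each cross. Thus $U$ is an unlink split from
$L$, and $f$ gives it the zero framing.

\medskip\noindent\textbf{The bands.}\quad
Near a switch, take right-handed coordinates in which the sheets are
$P=\{z=-x\}$ and $Q=\{z=x\}$. The chosen arm is the left half ($x<0$) of $P$
for $y<0$, and the left half of $Q$ for $y>0$. We may assume that here $N$
consists of the part $y\ge1-x^2$ of $P$ and the part $y\le x^2-1$ of $Q$. Seen
from the positive $z$--axis, its two boundary arcs cross twice and enclose an
empty bigon (Figure 1a). Attach two bands to $N$, side by side across the
bigon, each with a left-handed half twist (Figure 1b). Doing this at every
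switch produces an embedded surface $E$.

\begin{figure}[ht]\centering
\begin{tikzpicture}[scale=1.1]
\foreach \s in {0,5.4}{\begin{scope}[xshift=\s cm]
 \fill[opacity=.12] (-2.2,1.4)--(-2.2,-.8)--(-1.2,.8)--(1.2,.8)
   --(2.2,-.8)--(2.2,1.4)--cycle;
 \fill[opacity=.12] (-2.2,-1.4)--(-2.2,.8)--(-1.2,-.8)--(1.2,-.8)
   --(2.2,.8)--(2.2,-1.4)--cycle;
 \draw[thick] (-2.2,-.8)--(-1.2,.8)--(-.9,.8)
   (.9,.8)--(1.2,.8)--(1.62,.13) (1.78,-.13)--(2.2,-.8);
 \draw[thick] (-2.2,.8)--(-1.78,.13) (-1.62,-.13)--(-1.2,-.8)--(-.9,-.8)
   (.9,-.8)--(1.2,-.8)--(2.2,.8);
 \node at (0,1.12){$P$}; \node at (0,-1.12){$Q$};
\end{scope}}
\draw[thick] (-.9,.8)--(.9,.8) (-.9,-.8)--(.9,-.8);
\node at (0,-1.8){\small (a) the surface $N$};
\begin{scope}[xshift=5.4cm]
 \foreach \t in {-0.6,0.6}{
  \fill[opacity=.12] (\t-.3,.8)--(\t+.3,.8)--(\t-.3,-.8)--(\t+.3,-.8)--cycle;
  \draw[thick] (\t-.3,.8)--(\t+.3,-.8)
    (\t-.3,-.8)--(\t-.05,-.13) (\t+.05,.13)--(\t+.3,.8);}
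 \draw[thick] (-.3,.8)--(.3,.8) (-.3,-.8)--(.3,-.8);
 \draw[dashed,rounded corners]
   (-2.2,-.4)--(-1.3,1)--(-.6,1)--(-.6,-1)--(-1.3,-1)--(-2.2,.4);
 \node at (-1.6,1.05){$a$};
 \node at (0,-1.8){\small (b) the surface $E$ and the cycle $a$};
\end{scope}
\end{tikzpicture}
\caption{A switch}
\end{figure}

The boundary arcs now cross four times. From left to right, the one starting in
$P$ goes over, over, under, under. Two Reidemeister II moves pull them apart,
leaving the boundaries of the shortened slits. Hence $\partial E$ is isotopic
to $L\cup U$. These moves respect the blackboard framing, which in the diagram
is the framing induced by $f$. The framing induced by $E$ differs from it by a
left half twist along each of the four edges of the bands, so each switch
lowers the sum of the framings by $2$. Therefore $\gamma(E)\neq0$ and
\begin{equation}\label{one}
\beta(L)=\beta(E)-\phi(E)=\beta(E)-\phi_f+r .
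\end{equation}

\medskip\noindent\textbf{The Gauss sum.}\quad
At the $j$th switch, let $m_j$ be the loop that goes down one band and up the
other. It has two half twists, so $e(m_j)=2$. It can be pushed into
$\partial E$ except for an arc across each band, so $u\cdot m_j$ counts mod 2
the passages of a cycle $u$ through this pair of bands. In particular
$m_j\cdot m_k=0$ for all $j,k$.

Slide each lifted segment off its slit, toward the chosen arm. It becomes an arc
in $N$ that follows half the boundary of the slit, from one tip to the opposite
one. Join these arcs through the left band at each switch, obtaining a cycle
$a$ with $a\cdot m_j=1$ for all $j$. The two arcs around a cross have
alternating ends, and we let them meet once. Thus $a$ has $\tau_f$ double
points in $E$. Since $a$ lies in the bands and a collar of $\partial N$, we have
$a\cdot v=0$ for all $v$ in the subspace $H_1(N)\subset H_1(E)$.

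Adding $m_j$ to $u\in H_1(E)$ changes $e(u)$ by $2+2\,u\cdot m_j$, and changes
none of the numbers $u\cdot m_k$. So the terms of $\gamma(E)$ with some
$u\cdot m_j=0$ cancel in pairs. For each remaining $u$, the class $u+a$ passes
through both or neither of the bands at every switch. These $u$ are therefore
exactly the classes
$$u=a+v+\textstyle\sum_j\epsilon_jm_j,\qquad v\in H_1(N),\ \epsilon_j\in\Z_2,$$
each occurring once, and they satisfy $e(u)=e(a+v)=e(a)+e(v)$. Hence
$\gamma(E)=2^r\,i^{\,e(a)}\gamma(N)$. It follows that $\gamma_f\ne0$ and
\begin{equation}\label{two}
\beta(E)=\beta_f+2e(a).
\end{equation}

\medskip\noindent\textbf{The twisting.}\quad
Let $A$ be the band swept out along the double curves by the chosen arm, which
makes its quarter turn at each switch while staying flat in the diagram. It
falls one quarter twist behind the $\times$--bundle at each switch, so
$$2h(A)\equiv\delta_f-r\pmod 8 .$$
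Since $A$ consists of annuli, $h(A)$ is even, and so
$r\equiv\delta_f\pmod4$.

Along each segment, the band neighborhood of $a$ comes from $A$ by sliding in
$F$, which is a regular homotopy. At each switch it acquires one curl and one
left half twist (Figure 1b), or $2-1=1$ half twists in all. Thus
$e(a)=h(A)+r+2\tau_f$, and
\begin{equation}\label{three}
2e(a)\equiv\delta_f+r+4\tau_f \pmod 8 .
\end{equation}
Equations \eqref{one}--\eqref{three} give
$\beta(L)=\beta_f-\phi_f+\delta_f+2r+4\tau_f$. As $2r\equiv2\delta_f\pmod8$,
this is the first formula. The second follows from \eqref{def}.
\end{proof}

\noindent\textbf{Examples}\quad
The signs can be checked by taking the surface to be the $\times$--bundle
itself, over an unknot, with $n$ right-handed quarter twists.

\smallskip
(1) For $n=1$ it is an immersed M\"obius strip with $e=3$ on its core, so
$\beta_f=-1$. Its boundary is an unknot with framing $4$, and the formula reads
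$0=-1-2+3$.

\smallskip
(2) For $n=2$ it is a pair of M\"obius strips, each with one half twist,
bounded by the $(2,4)$--torus link. The formula gives $\beta(L)=2-2+6=6$. The
embedded annulus spanning this link has $\beta=0$ and $\phi=2$, and gives the
same value.

\section{Local formulas}

For completeness we recall how the geometric form \cite[Theorem 1.1]{km} of the
formula of Hoste \cite{hoste} and Murakami \cite{murakami} is deduced in
\cite{km}. Let $L$ be an oriented link whose components $L_1,\dots,L_n$ have
even pairwise linking numbers. Span each $L_i$ by an embedded surface $F_i$,
tubed so that it misses the other components, and put these surfaces in general
position. Let $\lambda_{ij}\in\Z_8$ be the number of quarter twists along
$F_i\cap F_j$, and let $\tau_{ijk}\in\Z_2$ be the number of points of
$F_i\cap F_j\cap F_k$. These are the unoriented Sato--Levine invariant and the
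mod 2 Milnor invariant, normalized as in \cite[section 1]{km}.

\begin{corollary}
With this notation,
$$\alpha(L)=\sum_i\alpha(L_i)
+\sum_{i<j}\tfrac14\bigl(\lambda_{ij}+\lk(L_i,L_j)\bigr)
+\sum_{i<j<k}\tau_{ijk}\pmod 2 .$$
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} to the disjoint union of the $F_i$. By \eqref{def},
$\beta_f-\phi_f=4\sum\alpha(L_i)$. The two sheets along a double curve belong
to different surfaces and cannot be interchanged, so $\lambda_{ij}$ is even and
$3\lambda_{ij}\equiv-\lambda_{ij}\pmod8$. Hence
$$4\alpha(L)\equiv4\sum\alpha(L_i)-\sum\bigl(\lambda_{ij}+\lk(L_i,L_j)\bigr)
+4\sum\tau_{ijk}\pmod 8 .$$
The case $n=2$ shows that every term of the middle sum is a multiple of $4$.
Dividing by $4$ completes the proof.
\end{proof}

\end{document}
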